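\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{custom}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
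\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Jets of $x^p$ and Veronese varieties]{Multivariate jets of $x^p$ and symbolic powers of Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential ideal, multivariate jet, standard monomial, polytope, symbolic Rees algebra, Veronese variety, Mori dream space}

\begin{document}

\begin{abstract}
For one derivation, the standard monomials of the truncated differential ideal of $x^p$ are the lattice points in the dilates of a polytope. We prove that, for every bound on the orders of the derivatives, this fails for all monomial orderings once there are enough derivations. The reason is that the symbolic Rees algebra of the associated Segre--Veronese variety is not finitely generated. We prove the same for Veronese varieties of large degree and dimension. The obstruction is a line bundle of infinite order on an elliptic curve. We also give a truncation in three derivations for which the generating function of the Hilbert series is not rational.
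\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Combinatorial differential algebra seeks to describe differential ideals by discrete objects such as partitions, graphs, and polytopes. Its basic example is the fat point $x^p$. In this article, we show that the polyhedral description of its jets does not extend to many independent variables.

For a finite set $\cA\subset\NN^d$, let $R_\cA=\CC[x_\alpha\mid\alpha\in\cA]$, and let $C_{p,\cA}$ be the ideal generated by the coefficients of $(\sum_{\alpha\in\cA}x_\alpha t^\alpha)^p$. We call $\cA$ \emph{polyhedral} if there are a monomial ordering and a rational polytope $P$ such that, for all $p\geq1$, the exponents of the standard monomials of $C_{p,\cA}$ are the lattice points of $(p-1)P$.

Building on a theorem of Zobnin~\cite{Zo}, Ait El Manssour and Sattelberger~\cite{AS} proved that intervals and $m\times2$ rectangles are polyhedral. In both cases, $P$ is the stable set polytope of a perfect graph. They asked how far such descriptions extend to other rectangles. The general form of this problem is whether the two natural truncations of partial derivatives are polyhedral. These are the \emph{boxes} $\prod_i\{0,\dots,m_i\}$ of~\cite{AS} and the \emph{wedges} $\{|\alpha|\leq m\}$ studied by Yuen~\cite{Yu}. The corresponding projective toric varieties are the Segre--Veronese embeddings of $(\PP^1)^d$ and the Veronese varieties. Our main results answer this in the negative, for a reason that does not depend on the ordering.

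\begin{custom}[Theorem~\ref{thm:box}]
Let $1\leq m_1,\dots,m_d\leq m$ and $d\geq\max\{24,13m-5\}$. The symbolic Rees algebra of the ideal of $(\PP^1)^d$, embedded by $\cO(m_1,\dots,m_d)$, is not finitely generated. The box $\prod_i\{0,\dots,m_i\}$ is not polyhedral.
\end{custom}

\begin{custom}[Theorem~\ref{thm:wedge}]
Let $m\geq96$ and $d\geq96m$. The symbolic Rees algebra of the ideal of the Veronese variety $\nu_m(\PP^d)$ is not finitely generated. The wedge $\{\alpha\in\NN^d\mid|\alpha|\leq m\}$ is not polyhedral.
\end{custom}

In particular, the blow-ups of projective space along these varieties are not Mori dream spaces. We have not tried to optimize the bounds.

These results contrast with the classical cases. Symbolic Rees algebras are finitely generated for minors of generic, symmetric, and Hankel matrices~\cite{DEP,Co,KM}. This covers $\nu_2(\PP^d)$ and $\nu_m(\PP^1)$. Sullivant~\cite{Su} studied symbolic powers of Segre--Veronese ideals by means of Gr\"obner degenerations and perfect graphs. Infinitely generated examples go back to Rees and Nagata~\cite{Na}, and prime ones in polynomial rings to Roberts~\cite{Ro} and Goto--Nishida--Watanabe~\cite{GNW}; see~\cite{GS} for a survey. They arise from general points or special curves. Our ideals are generated by quadratic binomials and define homogeneous varieties. We know of no earlier example among Veronese varieties.

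The proof uses two earlier ideas. One is Zariski's obstruction to finite generation by a line bundle of infinite order~\cite{Za}. The other is Mukai's correspondence between points of projective space and rank two bundles on the plane blown up at the Gale dual points~\cite{Mu05}; see also~\cite{CCF}. The main difficulty is that the symbolic powers of our ideals are unknown. We overcome it by an inequality that holds for all invariants of a unipotent group that do not vanish on a certain subvariety (Lemma~\ref{lem:ineq}). Theta functions show that this inequality is asymptotically sharp.

For other truncations, three derivations suffice, and the failure is visible in the Hilbert series. This last result, and only this one, relies on the recent proof of Nagata's conjecture~\cite{OAI}.

\begin{custom}[Theorem~\ref{thm:three}]
There is a lattice polytope in $\mathbb{R}^3$, with a set $\cA$ of $33$ lattice points, such that the generating function over $p$ of the bigraded Hilbert series of $R_\cA/C_{p,\cA}$ is not rational.
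\end{custom}

Section~\ref{sec:jets} relates jets to symbolic powers. Section~\ref{sec:crit} proves a criterion for infinite generation, and Section~\ref{sec:apply} applies it to boxes and wedges. Section~\ref{sec:three} treats three derivations and closes with open questions.

\section{Differential ideals and symbolic powers}\label{sec:jets}

\subsection{Jets}
Suppose that $\cA$ is closed under decreasing coordinates. By Taylor expansion, $x_\alpha\mapsto x^{(\alpha)}/\alpha!$ identifies $R_\cA/C_{p,\cA}$ with the ring of differential polynomials in $d$ derivations modulo the derivatives of $x^p$ and the variables $x^{(\alpha)}$ with $\alpha\notin\cA$; compare \cite[Section~1]{AS}.

Let $W$ be the vector space with basis $\{x_\alpha\}_{\alpha\in\cA}$. It is dual to the space of polynomials in $t$ supported on $\cA$. Let $X\subset W$ be the closed cone generated by the vectors $\sum_\alpha t^\alpha x_\alpha$ for $t\in\CC^d$. Then $R_\cA=\Sym W$, and $C_{p,\cA}$ is generated by the powers $x^p$ with $x\in X$. Since $X$ spans $W$, the quotient is finite-dimensional.

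\subsection{Inverse systems}
The ring $\Sym W$ acts on $\CC[W]$ by differentiation. Set
\[
\cR_q=\{F\in\CC[W]\mid\partial_x^{q+1}F=0\text{ for all }x\in X\},\qquad
\cR(\cA)=\bigoplus_{q\geq0}\cR_qT^q .
\]
Thus $F\in\cR_q$ means that $F(w+\theta x)$ has degree at most $q$ in $\theta$ for all $w\in W$ and $x\in X$. Hence $\cR(\cA)$ is an algebra. We call $q$ the \emph{level}. In each degree, $\cR_q$ is the orthogonal complement of $C_{q+1,\cA}$. Part (1) of the next lemma is the duality of Emsalem and Iarrobino~\cite{EI}.

\begin{lemma}\label{lem:basic}
Let $I$ be the ideal of $X$.
\begin{enumerate}
\item $\cR(\cA)$ is finitely generated if and only if $\bigoplus_{i\geq0}I^{(i)}$ is.
\item If $\cA$ is polyhedral, then $\cR(\cA)$ is finitely generated.
\item If $\cR(\cA)$ is finitely generated, then so is $\cR(\cA\cap\{\alpha_d=0\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a form $F$ of degree $k$, we have $F(w+\theta x)=\theta^kF(x+w/\theta)$. So $F\in\cR_q$ if and only if $F$ has multiplicity at least $k-q$ along $X$. By the Zariski--Nagata theorem, this means $F\in I^{(k-q)}$. Up to regrading, $\cR(\cA)$ is therefore the extended symbolic Rees algebra $\bigoplus_{i\in\mathbb Z}I^{(i)}$, which is finitely generated exactly when its nonnegative part is.

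(2) A polynomial with largest monomial $x^u$ pairs nontrivially with a polynomial whose smallest monomial has exponent $u$. Counting dimensions, the exponents of the standard monomials of $C_{q+1,\cA}$ are precisely the smallest exponents of the nonzero elements of $\cR_q$. If $\cA$ is polyhedral, the monoid of these pairs $(u,q)$ is finitely generated by Gordan's lemma. Elements of $\cR(\cA)$ that realize its generators generate the algebra, because each $\cR_q$ is finite-dimensional.

(3) Let $X'\subset W'$ belong to the smaller set. Then $X'\subset X$, and the coordinate projection $W\to W'$ maps $X$ into $X'$. So restriction to $W'$ is a surjection between the two algebras.
\end{proof}

If $\PP(X)$ is smooth of codimension at least two, the proof of (1) identifies $\cR(\cA)$ with the Cox ring of the blow-up of $\PP(W)$ along $\PP(X)$.

\section{Linking jets to an elliptic curve}\label{sec:crit}

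\subsection{The criterion}
We split the variables as $t=(s,z)$ with $z=(z_1,\dots,z_r)$ and treat two cases together.
\begin{itemize}
\item \emph{Box case.} The set $\cA$ is a box with positive side lengths, $Y$ is the product of the projective lines with coordinates $s$, and $L=L'$ is the line bundle on $Y$ given by the corresponding side lengths.
\item \emph{Wedge case.} The set $\cA$ is the wedge of order $m\geq2$, $s=(s_1,s_2,s_3)$, $Y=\PP^3$, $L=\cO(m)$, and $L'=\cO(m-1)$.
\end{itemize}
Put $V=H^0(L)^*$, $V'=H^0(L')^*$, and $B=H^0(L\otimes L'^{-1})$. The dimension $b$ of $B$ is $1$ or $4$, respectively. Each $h\in B$ gives a contraction $V\to V'$, $v\mapsto hv$. We represent a point of $Y$ by vectors $y\in V$ and $y'\in V'$, so that $hy=h(y)y'$. Sorting monomials by their degree in $z$ gives
\[
W=V\oplus(V')^r\oplus W_2\oplus W_3\oplus\cdots,\qquad w=(w_0,w_1,\dots,w_r,w^+).
\]
A general point of $X$ has the form $(y,z_1y',\dots,z_ry',\dots)$. Moreover, $(y,0,\dots,0)\in X$ for all $y$.

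Let $E$ be an elliptic curve with a line bundle $H$ of degree $3$. Consider distinct points $u_1,\dots,u_M\in E$ and distinct points $y_1,\dots,y_M\in Y$, where $M\geq10$. Put $Z=\sum u_i$. Trivializations of $H$ at the $u_i$ embed $G=H^0(E,H)$ into $\CC^M$. Let $\cP$ be the kernel of the surjection
\[
B\otimes H\longrightarrow\cO_Z,\qquad h\otimes g\longmapsto(h(y_i)g(u_i))_i,
\]
and let $BG\subset\CC^M$ be the image of $B\otimes G$.

\begin{definition}\label{def:conf}
These data form an \emph{elliptic configuration} if the following hold.
\begin{enumerate}
\item[(a)] The space of linear relations among the $y_i\in V$ is $G$, and that among the $y_i'\in V'$ is $BG$.
\item[(b)] The sections of $L'$ that vanish at all $y_i$ cut out the reduced scheme $\{y_1,\dots,y_M\}$.
\item[(c)] Every nonzero subbundle of $\cP$ has slope less than $-3$.
\item[(d)] $H$ and $\cO(Z)$ are linearly independent in $\Pic(E)\otimes\QQ$.
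\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:crit}
If there is an elliptic configuration with $M$ points and $r=M-4b$, then $\cR(\cA)$ is not finitely generated.
\end{proposition}

For the rest of this section, we fix such a configuration. Let $\Lambda\subset V$ and $\Lambda'\subset V'$ be the spans of the $y_i$ and the $y_i'$. We write $\mu_{\max}$ for the largest slope of a subbundle.

\begin{lemma}\label{lem:bundles}
There is an embedding $\xi\colon E\to\PP(\Lambda)$ with $\xi^*\cO(1)=H^{-1}(Z)$ and $\xi(u_i)=[y_i]$. There is a quotient bundle $\cQ$ of $\Lambda'\otimes\cO_E$ of rank $r$ such that, for $u\notin Z$,
\[
\dim B\xi(u)=b\quad\text{and}\quad\cQ_u=\Lambda'/B\xi(u).
\]
It satisfies $\det\cQ=H^{-b}(Z)$ and $\mu_{\max}(\cQ)<3/2$. If $b=1$, it is stable.
\end{lemma}

\begin{proof}
By (a), we have
\[
\Lambda=\CC^M/G=H^1(H(-Z)),\qquad\Lambda'=\CC^M/BG=H^1(\cP).
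\]
For a bundle $\cF$ on $E$, the dual of the evaluation map of $\cF^\vee$ is a natural map $\cF\to H^1(\cF)\otimes\cO_E$. For $\cF=H(-Z)$, it defines $\xi$. Explicitly,
\begin{equation}\label{eq:xi}
\xi(u)=\ker\big(H^1(H(-Z))\to H^1(H(-Z+u))\big),
\end{equation}
which gives $\xi(u_i)=[y_i]$.

By (c) and Atiyah's classification~\cite{At}, $\cP^\vee$ is a direct sum of semistable bundles of slopes $\sigma>3$. Each of them is globally generated. The kernel of its evaluation map is semistable of slope $-\sigma/(\sigma-1)$, and is stable in the case of a line bundle \cite[Theorem~1.2]{Bu}. So $\cP\to\Lambda'\otimes\cO_E$ is the inclusion of a subbundle, and its quotient $\cQ$ has the stated slope and stability properties. Since $\det\cP=H^b(-Z)$, we get $\dim\Lambda'=M-3b$, and hence the rank and the determinant of $\cQ$.

Finally, $h\in B$ defines a map $H(-Z)\to\cP$ that induces the contraction by $h$ on $H^1$. Away from $Z$, these maps identify $B\otimes H(-Z)$ with $\cP$. By naturality, $B\xi(u)=\cP_u$ for $u\notin Z$.
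\end{proof}

\subsection{An inequality for invariants}
The group $U=B^r$ acts on $W$ through the substitutions $z_a\mapsto z_a+h_a$ and preserves $X$. Its Lie algebra acts by vector fields $D+D^+$. Here $D$ moves $w_a$ in the direction $h_aw_0$, while $D^+$ moves only $w^+$ and has coefficients independent of $w_0$. In the wedge case, $\GL_r$ also acts linearly on $z$. Set
\[
\cS=\cR(\cA)^U\ \text{ in the box case},\qquad\cS=\cR(\cA)^{U\rtimes\SL_r}\ \text{ in the wedge case}.
\]
The group $U$ is the unipotent radical of a parabolic subgroup of $\SL_2^r$ or of $\GL_{r+4}$, and these groups act on $\cR(\cA)$. Taking invariants under such a radical preserves finite generation~\cite{Gr}, as does taking invariants under $\SL_r$. So \emph{if $\cR(\cA)$ is finitely generated, then so is $\cS$}.

The algebra $\cS$ is graded by the level $q$, the degree $k$, and the weight $\ell$. Here the coordinates on $V$, $(V')^r$, and $W_i$ have weights $0$, $1$, and $i$. Let $\mu=(M-3b)/r$ be the slope of $\cQ$. For homogeneous $F\in\cS$, put
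\[
\kappa(F)=Mq-3(k-\ell)-\mu\ell,\qquad\delta(F)=q-\ell/r .
\]
We test invariants on the $U$-stable subvariety
\[
\cZ=\{w\in W\mid w_0\text{ lies in the cone over }\xi(E),\ w_1,\dots,w_r\in\Lambda'\}.
\]

\begin{lemma}\label{lem:ineq}
Let $F\in\cS$ be homogeneous with $F|_\cZ\neq0$. Then $\kappa(F)\geq0$. If $\kappa(F)=0$, then $\delta(F)=0$.
\end{lemma}

\begin{proof}
Decompose $F|_\cZ$ according to the degrees $k_0,k_1,k_2,\dots$ in $V,(V')^r,W_2,\dots$. Let $F_0$ be a nonzero component with $k_0$ maximal. The field $D$ raises $k_0$ by one and lowers $k_1$ by one, whereas $D^+$ preserves $k_0$. Hence $DF_0=0$, so $F_0$ depends on $w_1,\dots,w_r$ only through their classes in $\cQ$.

Since $(y_i,0,\dots,0)\in X$, a component of $F$ of degree $k_0$ in $w_0$ vanishes to order at least $k_0-q$ where $w_0=y_i$. Therefore $F_0$ is a nonzero section of
\begin{equation}\label{eq:bundle}
H^{-k_0}(qZ)\otimes\Sym^{k_1}(\cQ^\vee\otimes\CC^r)\otimes\mathcal V ,
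\end{equation}
where $\mathcal V$ is the space of polynomials in $w^+$ of multidegree $(k_2,k_3,\dots)$. Put
\[
j=\sum_{i\geq2}(i-1)k_i=k_0-(k-\ell),\qquad\ell'=\sum_{i\geq2}ik_i=\ell-k_1 .
\]
Then $\ell'\leq2j$. We claim that $F_0$ is a section of a direct summand of \eqref{eq:bundle} with
\begin{equation}\label{eq:slope}
\mu_{\max}\leq Mq-3k_0-\mu\ell+\ell'\mu_{\max}(\cQ).
\end{equation}
In the box case, $\cQ$ is stable. So \eqref{eq:bundle} is semistable, and its slope is the right-hand side of \eqref{eq:slope}.

In the wedge case, $F_0$ is $\SL_r$-invariant, so $n=\ell/r$ is an integer. The space $\mathcal V$ is a polynomial representation of $\GL_r$ of degree $\ell'$. By Cauchy's formula, the invariant part of \eqref{eq:bundle} is a direct sum of bundles $H^{-k_0}(qZ)\otimes S_\lambda\cQ^\vee$. Here $\lambda$ is the complement of a partition $\nu$ of $\ell'$ in the rectangle $(n^r)$. Since $S_\lambda\cQ^\vee=(\det\cQ)^{-n}\otimes S_\nu\cQ$, the claim follows.

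A bundle with a nonzero section has $\mu_{\max}\geq0$. So \eqref{eq:slope} gives
\[
\kappa(F)\geq3j-\ell'\mu_{\max}(\cQ)\geq\big(3-2\mu_{\max}(\cQ)\big)j\geq0 .
\]
Suppose that $\kappa(F)=0$. Since $\mu_{\max}(\cQ)<3/2$, we get $j=\ell'=0$. In the wedge case, the line bundle $H^{-k_0}(qZ)\otimes(\det\cQ)^{-n}$ has degree zero and a nonzero section, so it is trivial. In the box case, the pullback of the stable bundle $\cQ$ under a suitable isogeny is a direct sum of copies of one line bundle~\cite{Mu78}. The pullback of \eqref{eq:bundle} is then a direct sum of copies of a line bundle of degree zero, which must be trivial. In both cases,
\[
qZ-k_0H=\frac{\ell}{r}\,(Z-bH)\quad\text{in }\Pic(E)\otimes\QQ .
\]
Condition (d) gives $q=\ell/r$.
\end{proof}

\subsection{Theta functions}
We now construct invariants that nearly attain $\kappa=0$ and have $\delta>0$. We start with forms on $\Lambda$, which we need for all small deformations of the points $y_i$.

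\begin{lemma}\label{lem:theta}
Let $A$ be a complete Noetherian local $\CC$-algebra with residue field $\CC$, and let $\tilde y_i\in\Lambda\otimes A$ lift $y_i$. For every $\varepsilon>0$, there are integers $e>q>0$ with $Mq-3e<\varepsilon q$ and a form $\Phi\in A[\Lambda]$ of degree $e$ such that
\begin{enumerate}
\item $\partial_{\tilde y_i}^{q+1}\Phi=0$ for all $i$;
\item the reduction of $\Phi$ to $\CC[\Lambda]$ does not vanish identically on $\xi(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The surface.} Embed $E$ in $\PP^2$ by $H$. The relations among the $\tilde y_i$ form a direct summand $\tilde G\subset A^M$ of rank three that lifts $G$. Identify $\tilde G$ with $H^0(\PP^2_A,\cO(1))$. The $M$ coordinate functions on $\tilde G$ then define disjoint sections of $\PP^2_A$ that lift the $u_i$. Let $S$ be the blow-up along these sections, with exceptional divisors $\Sigma_i$, and put $\Sigma=\sum\Sigma_i$. We also write $H$ for the class of a line. Restricting $\cO(H)$ to $\Sigma$ gives
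\[
H^1(S,\cO(H-\Sigma))=A^M/\tilde G=\Lambda\otimes A .
\]
Here $\tilde y_i$ is the coboundary of a generator of $H^0(\Sigma_i,\cO(H))$.

On the closed fiber $S_0$, the strict transform of $E$ has class $3H-\Sigma$. Restriction to it recovers the identification $\Lambda=H^1(E,H(-Z))$. Choose a rational number $0<\tau<\min\{1/3,\varepsilon\}$ and put
\[
N=\frac{M+\tau}{3}H-\Sigma=E+\frac{M-9+\tau}{3}H .
\]
Then $N\cdot E=\tau$ and $N\cdot\Sigma_i=1$. Every other irreducible curve on $S_0$ has $N$-degree greater than $1/3$. Also $N^2>0$, so $N$ is ample.

\emph{A stable bundle.} Fix $u\in E\setminus Z$. The lines through $u$ give a surjection $\cO_{S_0}^2\to\cO_E(H-u)$. Its kernel $\cF$ is a bundle of rank two with $\det\cF=\cO(-E)$ and $H^0(\cF)=0$. A line bundle contained in $\cF$ is thus of the form $\cO(-D)$ with $D$ effective and nonzero. Since $N\cdot D\geq\tau>N\cdot E/2$, the bundle $\cF$ is $N$-stable.

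The surjection factors as $\cO_{S_0}^2\to\cI_u(H)\to\cO_E(H-u)$. The two maps have kernels $\cO(-H)$ and $\cO(H-E)$. So $\cE=\cF(2H)$ is an extension
\begin{equation}\label{eq:ext}
0\longrightarrow\cO(H)\longrightarrow\cE\longrightarrow\cO(\Sigma)\longrightarrow0 .
\end{equation}
It does not split, by stability. The image of $\cF|_E\to\cO_E^2$ is $\cO_E(u-H)$, and the composite $\cO_E(-H)\to\cF|_E\to\cO_E(u-H)$ is the natural inclusion. Hence the restriction of \eqref{eq:ext} to $E$ splits after pushout along $\cO_E(H)\to\cO_E(H+u)$. By \eqref{eq:xi}, the class of \eqref{eq:ext} spans $\xi(u)$.

\emph{The determinant.} Take $q$ large and sufficiently divisible. By Mehta--Ramanathan~\cite{MR}, the restriction of $\cE$ to a general smooth curve $\Delta_0\in|qN|$ is semistable, and it has even degree. By Raynaud~\cite{Ra}, every semistable rank two bundle of even degree on a curve has a twist by a line bundle with no cohomology. So there is a line bundle $\vartheta_0$ on $\Delta_0$ such that $\cE\otimes\vartheta_0$ has no cohomology. Since $H^1(S_0,\cO(qN))=0$, the curve lifts to a smooth family $\Delta\subset S$ over $A$. The line bundle lifts to a line bundle $\vartheta$ on $\Delta$.

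By \eqref{eq:ext}, $H^0(\vartheta_0(H))=H^1(\vartheta_0(\Sigma))=0$. Thus $H^0(\vartheta(\Sigma))$ and $H^1(\vartheta(H))$ are free $A$-modules whose formation commutes with base change. They have the same rank $e$, and
\[
2e=(\Sigma-H)\cdot qN,\qquad\text{so}\qquad Mq-3e=q\tau/2 .
\]
For $\eta\in\Lambda\otimes A$, let $\Phi(\eta)$ be the determinant of the cup product
\[
\eta\colon H^0(\Delta,\vartheta(\Sigma))\longrightarrow H^1(\Delta,\vartheta(H)).
\]
This is a form of degree $e$. Its reduction is nonzero at $\xi(u)$ by the choice of $\vartheta_0$. The cup product with $\tilde y_i$ factors through $H^0(\Delta\cap\Sigma_i,\vartheta(\Sigma))$, which is free of rank $q$. So $\Phi(\eta+\theta\tilde y_i)$ has degree at most $q$ in $\theta$.
\end{proof}

\begin{lemma}\label{lem:sections}
For every $\varepsilon>0$, there is a homogeneous $F\in\cS$ with $F|_\cZ\neq0$, $\delta(F)>0$, and $\kappa(F)<\varepsilon\delta(F)$.
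\end{lemma}

\begin{proof}
Let $\Gr$ be the Grassmannian of subspaces of $V'$ of dimension $b+r=\dim\Lambda'$. Consider the incidence scheme
\[
\Gamma=\{(\Pi,y)\in\Gr\times Y\mid y'\in\Pi\}\subset\Gr\times\PP(V).
\]
Let $A$ be the completed local ring of $\Gr$ at $\Lambda'$. By (b), the fiber of the proper map $\Gamma\to\Gr$ over $\Lambda'$ consists of the $M$ reduced points $y_i$. So $\Gamma_A$ is finite over $A$. By Nakayama's lemma, it is a disjoint union of $M$ spectra of quotients of $A$. The $i$-th of them lies in a section of $\PP(V)_A$, given by a lift $v_i\in V\otimes A$ of $y_i$.

Choose a linear projection $\varpi\colon V\to\Lambda$ and apply Lemma~\ref{lem:theta} to $\tilde y_i=\varpi(v_i)$. The form $\Phi\circ\varpi$ is killed by $\partial_{v_i}^{q+1}$. It therefore vanishes to order $e-q$ along each of these sections, and lies in
\[
H^0\big(\PP(V)_A,\cI_\Gamma^{e-q}(e)\big)=\mathcal G\otimes A,\qquad
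\mathcal G=(\mathrm{pr}_{\Gr})_*\big(\cI_\Gamma^{e-q}(0,e)\big).
\]
The equality is flat base change. For $n\gg0$, the coherent sheaf $\mathcal G(n)$ is globally generated. Hence there is a section $\Psi$ of $\cI_\Gamma^{e-q}(n,e)$ on $\Gr\times\PP(V)$ that does not vanish identically on $\{\Lambda'\}\times\xi(E)$.

Choose a basis $h_1,\dots,h_b$ of $B$ and define
\[
\omega(w)=h_1w_0\wedge\dots\wedge h_bw_0\wedge w_1\wedge\dots\wedge w_r,\qquad F(w)=\Psi(\omega(w),w_0).
\]
The polynomial $F$ is invariant under $U$ and $\SL_r$. By Lemma~\ref{lem:bundles}, $\omega(w)$ is a Pl\"ucker vector of $\Lambda'$ for general $w\in\cZ$. So $F|_\cZ\neq0$.

To bound its level, take general $w\in W$ and $x=(y,z_1y',\dots)\in X$. Replacing $w$ by $w+\theta x$ adds a multiple of $\theta y'$ to each factor of $\omega$. Thus $\omega(w+\theta x)=\omega(w)+\theta\omega_1$, where $\omega_1$ is divisible by $y'$. We have $\omega_1\neq0$, since $\omega$ is not constant and $X$ spans $W$. So $(\omega_1,y)$ represents a point of $\Gamma$, and as $\theta\to\infty$,
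\[
F(w+\theta x)=\theta^{n+e}\,\Psi\big(\omega_1+\omega(w)/\theta,\;y+w_0/\theta\big)=O(\theta^{n+q}).
\]
Hence $F$ defines an element of $\cS$ of level $n+q$, degree $n(b+r)+e$, and weight $nr$. This gives $\kappa(F)=Mq-3e$ and $\delta(F)=q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Otherwise, $\cS$ has finitely many homogeneous generators. By Lemma~\ref{lem:ineq}, there is an $\varepsilon>0$ such that $\kappa\geq\varepsilon\delta$ for all generators that do not vanish identically on $\cZ$. Every homogeneous $F\in\cS$ with $F|_\cZ\neq0$ has the same level, degree, and weight as a product of such generators. Since $\kappa$ and $\delta$ are additive, $\kappa(F)\geq\varepsilon\delta(F)$. This contradicts Lemma~\ref{lem:sections}.
\end{proof}

\section{Boxes and wedges}\label{sec:apply}

We obtain elliptic configurations from curves in $Y$ that cover $E$.

\begin{lemma}\label{lem:cover}
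Let $\tE\subset Y$ be a smooth connected curve of genus $g$ with canonical bundle $K$, and let $\pi\colon\tE\to E$ be a finite map. Put $M=\deg(L|_{\tE}\otimes K^{-1})+3\deg\pi$. Assume the following for all $H$ of degree three.
\begin{enumerate}
\item[(i)] $\cI_{\tE}\otimes L$ and $\cI_{\tE}\otimes L'$ are globally generated and have no higher cohomology.
\item[(ii)] $H^0(\pi^*H)=H^0(E,H)$ and $H^0(\pi^*H\otimes L\otimes L'^{-1})=B\otimes H^0(E,H)$.
\item[(iii)] $K\otimes\pi^*H^{-1}\otimes L'\otimes L^{-1}$ is globally generated.
\item[(iv)] $M\geq\max\{10,\,2g+1,\,3\deg\pi+1\}$.
\end{enumerate}
Let $H$ be very general, let $\sum y_i$ be a general member of $|L\otimes K^{-1}\otimes\pi^*H|$, and put $u_i=\pi(y_i)$. These data satisfy conditions {\rm(a)}, {\rm(b)}, and {\rm(d)}.
\end{lemma}

\begin{proof}
The linear system is very ample by (iv), so the $y_i$ are distinct. Pairs of distinct points in a fiber of $\pi$ form a family of dimension at most one, and each pair imposes two conditions. So the $u_i$ are distinct as well.

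By (i), $L$ and $L'$ are nonspecial on $\tE$, and all their sections extend to $Y$. By Serre duality, the relations among the $y_i\in V$ are the residue vectors of the sections of $K\otimes L^{-1}(\sum y_i)=\pi^*H$. Those among the $y_i'$ come in the same way from $\pi^*H\otimes L\otimes L'^{-1}$. So (ii) gives (a). The bundle in (iii) is $L'(-\sum y_i)$, so (i) and (iii) give (b).

Finally, $\cO(Z)=\mathrm{Nm}_\pi(L\otimes K^{-1})\otimes H^{\deg\pi}$. The first factor has positive degree and does not depend on $H$. So (d) fails for only countably many $H$.
\end{proof}

\begin{theorem}\label{thm:box}
Let $1\leq m_1,\dots,m_d\leq m$ and $d\geq\max\{24,13m-5\}$. The symbolic Rees algebra of the ideal of $(\PP^1)^d$, embedded by $\cO(m_1,\dots,m_d)$, is not finitely generated. The box $\prod_i\{0,\dots,m_i\}$ is not polyhedral.
\end{theorem}

\begin{proof}
First suppose that $m_1,m_2,m_3\geq2$. Let $Y=(\PP^1)^3$ and $L=\cO(m_1,m_2,m_3)$. Take a smooth curve $E\subset\PP^1\times\PP^1$ of bidegree $(2,2)$, a line bundle $\mathcal N$ of degree five on $E$, and a smooth curve $\tE\in|\mathcal N\boxtimes\cO(2)|$ on $E\times\PP^1$. Then $\deg\pi=2$, $K=\pi^*\mathcal N$, $g=6$, and
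\[
M=4m_1+4m_2+5m_3-4\geq22 .
\]
This gives (iv). The sheaf $\cI_{\tE}\otimes L$ is an extension of
\[
\big(\cO_E(m_1,m_2)\otimes\mathcal N^{-1}\big)\boxtimes\cO(m_3-2)
\quad\text{by}\quad\cO_Y(m_1-2,m_2-2,m_3).
\]
Both are globally generated and have no higher cohomology, which gives (i). Condition (ii) follows from $\pi_*\cO_{\tE}=\cO_E\oplus\mathcal N^{-1}$. Condition (iii) holds because $\mathcal N\otimes H^{-1}$ has degree two. Finally, $\cP=H(-Z)$ has degree $3-M<-3$, which is (c). We obtain an elliptic configuration, with $r=M-4\leq13m-8$.

If there are no three side lengths of size at least two, then at least six of them equal one. Take $Y=(\PP^1)^6$ and $L=\cO(1,\dots,1)$. The product of three diagonals is a scheme-theoretic linear section of $Y$, isomorphic to $(\PP^1)^3$ with its complete embedding by $\cO(2,2,2)$. The configuration above is therefore also one for $Y$, with $r=18$.

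In both cases, at least $r$ directions of the box remain. Proposition~\ref{prop:crit} and Lemma~\ref{lem:basic} finish the proof.
\end{proof}

\begin{theorem}\label{thm:wedge}
Let $m\geq96$ and $d\geq96m$. The symbolic Rees algebra of the ideal of the Veronese variety $\nu_m(\PP^d)$ is not finitely generated. The wedge $\{\alpha\in\NN^d\mid|\alpha|\leq m\}$ is not polyhedral.
\end{theorem}

\begin{proof}
Let $\mathcal N$ have degree eight on an elliptic curve $E$. Let $\tE\subset E\times\PP^3$ be the intersection of three general members of $|\mathcal N\boxtimes\cO(2)|$. It is a smooth connected curve. The subschemes of length two of the curves $E\times\{y\}$ form a family of dimension five, and each imposes six conditions on the three divisors. So $\tE$ contains none of them, and the projection embeds $\tE$ in $Y=\PP^3$. We compute
\[
\deg\pi=8,\quad\deg\cO_{\tE}(1)=96,\quad K=(\mathcal N^3\boxtimes\cO(2))|_{\tE},\quad\deg K=384 .
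\]
Thus $M=96m-360$, and (iii) and (iv) hold.

The Koszul complex and Kodaira vanishing show that the restriction map
\begin{equation}\label{eq:lef}
H^0(E\times\PP^3,\mathcal N'\boxtimes\cO(i))\longrightarrow H^0(\tE,\mathcal N'\boxtimes\cO(i))
\end{equation}
is bijective for $\deg\mathcal N'\leq7$ and $i\leq1$. This gives (ii) and shows that $\tE$ spans $\PP^3$. By Gruson--Lazarsfeld--Peskine~\cite{GLP}, the ideal sheaf of an integral nondegenerate space curve of degree $96$ is $95$-regular. This gives (i).

It remains to check (c). Suppose that $\cP$ has a subbundle of slope at least $-3$. By Riemann--Roch, it receives a nonzero map from a line bundle of degree $-4$. This yields a nonzero section of $\mathcal N'\boxtimes\cO(1)$, with $\deg\mathcal N'=7$, that vanishes at all $(u_i,y_i)$. Its restriction to $\tE$ is nonzero by \eqref{eq:lef} and has only $7\cdot8+96<M$ zeros, a contradiction.

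We obtain an elliptic configuration with $r=M-16$. Since $r+3\leq d$, Proposition~\ref{prop:crit} and Lemma~\ref{lem:basic} finish the proof.
\end{proof}

\section{Three independent variables}\label{sec:three}

Let $\cA\subset\NN^3$ consist of the points
\[
(i,0,0)\ \ (0\leq i\leq19),\qquad(i,1,0)\ \ (0\leq i\leq9),\qquad(0,0,1),\ (1,0,1),\ (0,1,1).
\]
These are all the lattice points of their convex hull, and the set is closed under decreasing coordinates. Grade $R_\cA$ by the degree $k$ in the first $30$ variables and the degree $e$ in the last three.

We use Nagata's inequality for ten points: the multiplicities of a nonzero ternary form of degree $e$ at ten very general points sum to at most $\sqrt{10}\,e$. It was conjectured in~\cite{Na} and proved in the preprint~\cite{OAI}; see also \cite{Te} and \cite[Theorem~1.2]{It}.

\begin{theorem}\label{thm:three}
The series $\mathcal H=\sum_{q,k,e}\dim_\CC(R_\cA/C_{q+1,\cA})_{k,e}\;T_1^kT_2^eT^q$ is not a rational function.
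\end{theorem}

\begin{proof}
Write $w=(w',\eta)$, where $w'=(a_0,\dots,a_{19},b_0,\dots,b_9)$ and $\eta\in\CC^3$. Let $x(s,t)$ have coordinates $a_i=s^i$ and $b_i=s^it$, and let $y(s,t)=(1,s,t)$. The multiples of the vectors $(x(s,t),\zeta y(s,t))$, with $\zeta\in\CC$, are dense in $X$. By Prony's method, a general $w'$ is a sum
\begin{equation}\label{eq:prony}
w'=\sum_{j=1}^{10}c_j\,x(s_j,t_j),
\end{equation}
uniquely up to order: the $a_i$ determine the $c_j$ and $s_j$, and then the $b_i$ determine the $t_j$. Put $y_j=y(s_j,t_j)$.

\emph{Every nonzero $F\in\cR_q$ of bidegree $(k,e)$ satisfies $10q-k\geq(10-\sqrt{10})e$.} Substitute \eqref{eq:prony} with very general $s_j,t_j$, and consider a monomial $c^\beta$ with nonzero coefficient $F_\beta(\eta)$. The degree of $F$ along the plane spanned by $(x(s_j,t_j),0)$ and $(0,y_j)$ is at most $q$. So $F_\beta$ has multiplicity at least $e-q+\beta_j$ at $y_j$. Nagata's inequality gives $10e-10q+k\leq\sqrt{10}\,e$.

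\emph{The constant $10-\sqrt{10}$ is optimal.} By counting dimensions, there are nonzero forms $\Phi(\eta)$ of degree $e$ with coefficients in $\CC[s_j,t_j]$ and multiplicity at least $n$ at each $y_j$, with $n/e$ arbitrarily close to $1/\sqrt{10}$. After multiplying over all permutations of the points, we may assume that the coefficients are symmetric.

Let $\Delta=\det(a_{i+j})_{0\leq i,j\leq9}$, which lies in $\cR_1$. The coefficients of $\prod_j(s-s_j)$ lie in $\CC[w',\Delta^{-1}]$. The associated recurrence defines $a_i$ and $b_i$ in this ring for all $i$. The matrices $(a_{i+j})^{-1}(a_{i+j+1})$ and $(a_{i+j})^{-1}(b_{i+j})$ are simultaneously diagonalizable, with eigenvalues $s_j$ and $t_j$. Taking traces, all power sums $\sum_js_j^\alpha t_j^\beta$ lie in $\CC[w',\Delta^{-1}]$, and hence so do the coefficients of $\Phi$. Thus $F=\Delta^l\Phi$ is a polynomial of bidegree $(10l,e)$ for $l\gg0$.

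Fix general $(s,t)$ and consider the equation
\[
w'+\theta x(s,t)=(\theta+\gamma)\,x(s+\sigma/\theta,\,t+\tau/\theta)+\sum_{j\geq2}c_j\,x(s_j,t_j)
\]
in the unknowns $\gamma,\sigma,\tau,c_j,s_j,t_j$. Its limit at $\theta=\infty$ has a generically invertible Jacobian, because the columns span the same space as those of the Jacobian of \eqref{eq:prony}. So for $w'$ in an open set, it has a solution that is holomorphic in $1/\theta$. Along the line $(w'+\theta x(s,t),\,\eta+\theta\zeta y(s,t))$, the points $y_j$ therefore stay bounded, and $y_1=y(s,t)+O(1/\theta)$. Hence $\Phi=O(\theta^{e-n})$ and $F\in\cR_q$ for $q=l+e-n$. The ratio $(10q-k)/e=10(1-n/e)$ approaches $10-\sqrt{10}$.

\emph{The series is not rational.} For $\lambda\in\mathbb R$, let $v_\lambda$ be the monomial valuation on $\CC(T_1,T_2)$ with $v_\lambda(T_1^kT_2^e)=-k-\lambda e$. Call a series $\sum g_qT^q$ \emph{$\lambda$-bounded} if $v_\lambda(g_q)\geq-10q$ for all $q$. We have shown that $\mathcal H$ is $\lambda$-bounded exactly when $\lambda\leq10-\sqrt{10}$.

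Suppose that $\mathcal H=P/Q$ with coprime $P,Q\in\CC(T_1,T_2)[T]$ and $Q(0)=1$. If $P$ and $Q$ are $\lambda$-bounded, then so is $\mathcal H$. Conversely, if $\mathcal H$ is $\lambda$-bounded, it converges on the disc $v_\lambda(T)>10$ in a complete algebraically closed extension field. Then $Q$ has no zeros in this disc, so $Q$ and $P=Q\mathcal H$ are $\lambda$-bounded.

The valuations of the finitely many coefficients of $P$ and $Q$ are piecewise linear functions of $\lambda$ with integer coefficients. So the set of $\lambda$ for which $\mathcal H$ is $\lambda$-bounded is a finite union of intervals with rational or infinite endpoints. This is a contradiction.
\end{proof}

Our proofs for boxes and wedges need a number of derivations that grows with the order. They also do not decide whether the total dimension is a quasi-polynomial in $p$. This leaves the following questions.

\begin{question}
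Is there a box in $\NN^3$ that is not polyhedral? Is the symbolic Rees algebra of the cubic Veronese variety $\nu_3(\PP^d)$ finitely generated for all $d$?
\end{question}

\begin{question}
Is there a box $\cA$ for which $\dim_\CC R_\cA/C_{p,\cA}$ is not eventually a quasi-polynomial in $p$?
\end{question}

\end{document}
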